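\documentclass[onecolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\htp}{^{\sf H}}
\newcommand{\tp}{^{\sf T}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Qm}{{\bf Q}}
\newcommand{\Qt}{\tilde{\bf Q}}
\newcommand{\Cm}{{\bf C}}
\newcommand{\Id}{{\bf I}}
\newcommand{\ev}{{\bf e}}
\newcommand{\cv}{{\bf c}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\vb}{\overline{v}}
\newcommand{\tb}{\overline{\tau}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A Short Proof of Asymptotically Optimal Channel Training in Uplink Network MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoydis, Kobayashi and Debbah proposed to choose the training length of a network MIMO uplink by maximizing a deterministic equivalent of the net ergodic rate. Their main theorem asserts that this asymptotically gives the correct optimal rate and, for doubly regular variance profiles, the correct optimal training length. We give a short, self-contained proof. The central step compares the derivative of the ergodic rate with the derivative of its deterministic equivalent, up to a small relative error. It uses only Gaussian integration by parts, the Poincar\'e inequality and a sign argument. No limit theorem for random matrices is invoked. The proof yields explicit bounds in finite dimensions and extends to coherence blocks that grow with the number of users.
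\end{abstract}
\begin{IEEEkeywords}
Network MIMO, channel estimation, training length, deterministic equivalent, variance profile.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{P}{ilot} symbols improve a channel estimate but take up time that could carry data. This tradeoff was analyzed for point-to-point links in \cite{hassibi}. Hoydis, Kobayashi and Debbah \cite{hkd} studied it for an uplink in which $K$ user terminals (UTs) are served by base stations (BSs) that forward quantized observations to a central station (CS). They replace the net ergodic rate $R_\text{net}(\tau)$, a function of the training length $\tau$, by a deterministic equivalent $\Rb_\text{net}(\tau)$. Their main result \cite[Theorem 4]{hkd} says that the two maxima are asymptotically equal, and that so are the two maximizers if the variance profile is doubly regular. An earlier result on optimal values, for transmit covariance matrices, is due to Dumont \emph{et al.} \cite{dumont}.

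The proof in \cite{hkd} is the only one we know. It imports the approximation theorem of Hachem, Loubaton and Najim \cite{hln07}, \cite[Theorem 2.3]{hln08}, which rests on an analysis of Stieltjes transforms in the complex plane. It then differentiates an implicit matrix equation, solves this equation in the doubly regular case, and examines a second derivative. Two of its steps need further justification. First, the closeness of the maximizers is deduced from the closeness of the values and strict concavity. However, the objective changes with $K$ and may flatten: for a fixed coherence time and bounded path gains, it tends to zero uniformly. Second, the concavity argument takes a product of two positive increasing concave functions to be concave, which fails for $\tau\cdot\tau$.

The contribution of this paper is a proof of the whole theorem, including the random matrix approximation, from one estimate. If $R$ and $\Rb$ are the rates before the training overhead is deducted, then
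\begin{align*}
|R'(\tau)-\Rb'(\tau)|\le\eta\,\Rb'(\tau),\qquad \eta=O(1/K)
\end{align*}
(Theorem~\ref{th:error}). Working with this estimate simplifies the argument in three ways:
\begin{itemize}
\item A single Gaussian identity gives both $R'$ and an approximate form of the fixed-point equations. These are compared with the exact equations by looking at signs, so that no complex spectral parameter or limiting measure is needed.
\item Both rates vanish at $\tau=0$. Integrating over the training length therefore gives the approximation of $R$ by $\Rb$, uniformly in $\tau$.
\item The optimal length solves $\tau+R/R'=T$, where $T$ is the coherence block length. A relative error bound controls this equation directly, however flat the objective is.
\end{itemize}

The tools themselves are known. Integration by parts and the Poincar\'e inequality were combined by Pastur \cite{pastur} and applied to the mutual information for separable profiles in \cite{hklnp}, which is the closest work in method. Approximate fixed-point equations for Gaussian matrices with general profiles, with errors of order $K^{-3/2}$, appear in \cite{cook}; see \cite{zhuang} for a recent treatment of general correlated channels. The potential in Theorem~\ref{th:potential} is a version of the variational principle for quadratic vector equations \cite{aek}. Our sign argument is a quantitative form of Yates's uniqueness proof for standard interference functions \cite{yates}. That framework was applied to deterministic equivalents in \cite{chd}, and a related ratio-based stability argument is used in \cite{louart}. What we add is the relative comparison of derivatives along the training path, its use to locate the maximizer, and a corrected proof of concavity.

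Section~\ref{sec:model} recalls the model. Section~\ref{sec:rate} states the results, and Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:potential}--\ref{app:convergence} contain the complete proof of the main theorem. Appendix~\ref{app:long} is needed only for the extension to long coherence blocks.

\textit{Notations:} Vectors and matrices are set in boldface, $\ev_i$ is the $i$th coordinate vector, and $\|\cdot\|$ is the Euclidean or spectral norm. The conjugate of a complex number $g$ is $g^*$. A prime denotes differentiation in $\tau$, and logarithms are natural. The row index $i$ runs from $1$ to $N$ and the column index $j$ from $1$ to $K$.

\section{System Model}\label{sec:model}
\subsection{Channel Model and Training}
We use the model of \cite{hkd}. The BSs have $N$ antennas in total, and each UT spreads a power $P>0$ evenly over $L$ sub-carriers. The channel coefficients $h_{ij}\sim\mathcal{CN}(0,v_{ij})$ are independent and stay constant for $T$ channel uses. We exclude the trivial case in which all $v_{ij}$ vanish. Antenna $i$ is affected by thermal noise of variance one and by quantization noise of variance $\sigma_i^2$. The latter is determined by the backhaul capacity; we only use that it does not depend on $\tau$.

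After $\tau$ pilot symbols, the minimum mean square error estimate of $h_{ij}$ at the CS and its error have the respective variances
\begin{align}
\hat v_{ij}(\tau)=v_{ij}-\tilde v_{ij}(\tau),\qquad
\tilde v_{ij}(\tau)=\frac{v_{ij}(1+\sigma_i^2)}{\tau\frac PLv_{ij}+1+\sigma_i^2}.
\end{align}

\subsection{Data Transmission}
When the estimation error is treated as noise, the effective channel has the variance profile
\begin{align}
\vb_{ij}(\tau)=\frac{\hat v_{ij}(\tau)}{1+\sigma_i^2+\frac PL\sum_{k=1}^K\tilde v_{ik}(\tau)}.
\end{align}
We absorb the power into the profile by setting $w_{ij}=\frac PL\vb_{ij}$. With
\begin{align}
b_{ij}=\frac{Pv_{ij}}{L(1+\sigma_i^2)},\qquad u_{ij}(\tau)=\frac{b_{ij}}{1+\tau b_{ij}},\qquad s_i(\tau)=1+\sum_ju_{ij}(\tau),
\end{align}
we have $u_{ij}'=-u_{ij}^2$, and hence
\begin{align}\label{eq:w}
w_{ij}=\frac{b_{ij}-u_{ij}}{s_i}=\frac{\tau b_{ij}u_{ij}}{s_i},\qquad
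w_{ij}'=\frac{u_{ij}^2+w_{ij}\sum_{k}u_{ik}^2}{s_i}.
\end{align}
In particular, $w_{ij}(0)=0$. If $v_{ij}=0$, then $w_{ij}$ vanishes identically. Otherwise, $w_{ij}$ and $w_{ij}'$ are positive for $\tau>0$.

\section{Net Ergodic Achievable Rate}\label{sec:rate}
Let $\Gm$ be an $N\times K$ matrix with independent entries $g_{ij}\sim\mathcal{CN}(0,w_{ij}(\tau))$. The ergodic achievable rate and its net value are
\begin{align}
R(\tau)=\frac1N\E\log\det(\Id_N+\Gm\Gm\htp),\qquad R_\text{net}(\tau)=\Big(1-\frac\tau T\Big)R(\tau).
\end{align}
We keep the assumptions of \cite{hkd} throughout. That is, $\vb_{ij}(\tau)\le v_\text{max}$ on $[0,T]$ for a constant $v_\text{max}$, and $K\to\infty$ means that $N/K$ and $L/K$ stay bounded away from zero and infinity. The parameters $P$ and $T$ are fixed unless stated otherwise. Our bounds are expressed through
\begin{align}\label{eq:constants}
m=\frac{Pv_\text{max}}L,\qquad r=m\max(N,K),\qquad \eta=m(1+r)^4.
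\end{align}
Every $w_{ij}$ is at most $m$, and every row or column sum of $(w_{ij})$ is at most $r$. As $K\to\infty$, we have $r=O(1)$ and $\eta=O(1/K)$.

\subsection{Deterministic Equivalent}
The approximation of \cite{hkd} is $\Rb_\text{net}(\tau)=(1-\tau/T)\Rb(\tau)$, where
\begin{align}\label{eq:Rbar}
\Rb(\tau)=\frac1N\sum_j\Big[\log(1+\delta_j)-\frac{\delta_j}{1+\delta_j}\Big]-\frac1N\sum_i\log\frac{Lt_i}{KP}
\end{align}
and the positive numbers $t_i$ solve
\begin{align}\label{eq:t}
\frac1{t_i}=\frac L{KP}+\frac1K\sum_j\frac{\vb_{ij}}{1+\delta_j},\qquad \delta_j=\frac1K\sum_i\vb_{ij}t_i.
\end{align}
In \cite{hkd}, the $t_i$ are specified as values at $-L/(KP)$ of Stieltjes transforms of probability measures on $\mathbb{R}_+$. Such values are positive, so they coincide with the unique positive solution found below. In the variables $x_i=Lt_i/(KP)$ and $y_j=1/(1+\delta_j)$, the system \eqref{eq:t} takes the symmetric form
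\begin{align}\label{eq:fixed}
x_i+\sum_jw_{ij}x_iy_j=1,\qquad y_j+\sum_iw_{ij}x_iy_j=1.
\end{align}
The first theorem collects what we need about $\Rb$. Formula \eqref{eq:dRbar} is equivalent to \cite[Theorem 2]{hkd}.

\begin{theorem}[Derivative]\label{th:potential}
For $\tau\in[0,T]$, the system \eqref{eq:fixed} has exactly one positive solution, and $\frac1{1+r}\le x_i,y_j\le1$. The function $\Rb$ is smooth, with $\Rb(0)=0$, $0\le\Rb\le r$ and
\begin{align}\label{eq:dRbar}
\Rb'(\tau)=\frac1N\sum_{i,j}w_{ij}'x_iy_j>0.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:potential}.
\end{IEEEproof}

The next theorem is the central estimate. It holds in all dimensions and needs no regularity of the profile.

\begin{theorem}[Relative Error]\label{th:error}
The function $R$ is continuous on $[0,T]$ and continuously differentiable on $(0,T]$, where
\begin{align}\label{eq:relative}
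|R'-\Rb'|\le\eta\,\Rb'\qquad\text{and}\qquad|R-\Rb|\le\eta\,\Rb.
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:error}.
\end{IEEEproof}

\subsection{Optimization of the Training Length}
As in \cite{hkd}, the profile is called \emph{doubly regular} if $N=K$ and, for each $\tau$, all row and column sums of $(\vb_{ij}(\tau))$ are equal. We need concavity only in the weak sense.

\begin{theorem}[Concavity]\label{th:concavity}
For a doubly regular profile, $\Rb'$ is nonincreasing.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:concavity}.
\end{IEEEproof}

We can now state \cite[Theorem 4]{hkd}, with explicit error bounds.

\begin{theorem}[Convergence]\label{th:convergence}
Let $\tau^*$ and $\tb^*$ be any maximizers over $[0,T]$ of $R_\text{net}$ and $\Rb_\text{net}$, respectively.
\begin{itemize}
\item[(i)] For every profile,
\begin{align}
|R_\text{net}(\tau^*)-\Rb_\text{net}(\tb^*)|\le\eta r.
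\end{align}
\item[(ii)] For a doubly regular profile, $\tb^*$ is the only solution in $[0,T]$ of
\begin{align}\label{eq:stationary}
\Big(1-\frac\tau T\Big)\Rb'(\tau)-\frac1T\Rb(\tau)=0
\end{align}
and, as soon as $\eta<1$,
\begin{align}\label{eq:distance}
|\tau^*-\tb^*|\le\frac{2\eta}{1-\eta}\,T.
\end{align}
\end{itemize}
In particular, both differences tend to zero as $K\to\infty$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:convergence}.
\end{IEEEproof}

Orthogonal pilots require $\tau\ge K$, so it is also natural to let $T$ grow with $K$. The bound in (i) does not involve $T$. For (ii), a sharper variance estimate in the same proof suffices.

\begin{theorem}[Long Coherence Blocks]\label{th:long}
Theorems~\ref{th:error} and~\ref{th:convergence} also hold with $\eta=2m^{3/2}(1+r)^4$. Hence, for doubly regular profiles, $\tau^*-\tb^*\to0$ whenever $T=o(K^{3/2})$, and in particular when $T$ is proportional to $K$.
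\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:long}.
\end{IEEEproof}

\begin{remark}
If $K<T$, both error bounds remain valid for maximization over $[K,T]$. The proof of (i) is unchanged. For (ii), Appendix~\ref{app:convergence} proves \eqref{eq:distance} with any stationary point $\tau_0\in(0,T)$ of $R_\text{net}$ in place of $\tau^*$. Every constrained maximizer of $R_\text{net}$ has the form $\max(K,\tau_0)$: if it equals $K$, then $R_\text{net}'(K)\le0$ and $R_\text{net}(K)>R_\text{net}(0)$, so there is a stationary point in $(0,K]$. The constrained maximizer of $\Rb_\text{net}$ is $\max(K,\tb^*)$, and the map $\max(K,\cdot)$ does not increase distances.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
The asymptotic optimality of the training rule of \cite{hkd} follows from a relative error bound on the derivative of the rate, and this bound has an elementary proof. Two questions beyond that theorem are not settled here.

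\subsubsection{General profiles}
Double regularity serves only to make $\Rb/\Rb'$ nondecreasing. Theorem~\ref{th:convergence}~(ii) therefore holds for every profile for which $\log\Rb$ is concave. We have not characterized these profiles.

\subsubsection{Sharper rates}
For separable profiles, the error in the normalized mutual information is $O(K^{-2})$ \cite{hklnp}. A bound of this order in \eqref{eq:relative} would extend Theorem~\ref{th:long} to $T=o(K^2)$.

\appendices
\section{Proof of Theorem~\ref{th:potential}}\label{app:potential}
For positive vectors $\xv$ and $\yv$, let
\begin{align}
\Phi(\xv,\yv)=\sum_i(x_i-1-\log x_i)+\sum_j(y_j-1-\log y_j)+\sum_{i,j}w_{ij}x_iy_j\ \ge0.
\end{align}
In the coordinates $(\log x_i,\log y_j)$, this function tends to infinity at infinity and has a positive definite Hessian. It thus has exactly one critical point, its minimizer, which is smooth in $\tau$ by the implicit function theorem. The critical point equations are \eqref{eq:fixed}. They give first $x_i,y_j\le1$ and then $x_i,y_j\ge1/(1+r)$. They also give
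\begin{align*}
\sum_i(1-x_i)=\sum_{i,j}w_{ij}x_iy_j=\sum_j(1-y_j)=\sum_j\frac{\delta_j}{1+\delta_j},
\end{align*}
so that \eqref{eq:Rbar} reads $N\Rb=\min\Phi$. Evaluating $\Phi$ at $x_i=y_j=1$ yields $0\le N\Rb\le\sum_{i,j}w_{ij}$, whence $\Rb(0)=0$ and $\Rb\le r$. Since the gradient of $\Phi$ vanishes at the minimizer, only the $w_{ij}$ contribute to the derivative of $\min\Phi$ in $\tau$. This is \eqref{eq:dRbar}.

\section{Proof of Theorem~\ref{th:error}}\label{app:error}
Let $\partial_{ij}=\partial/\partial g_{ij}$ be the Wirtinger derivative, so that $\partial_{ij}g_{ij}=1$ and $\partial_{ij}g_{ij}^*=0$. We use Gaussian integration by parts and the Poincar\'e inequality (see, e.g., \cite[Sec.~III]{hklnp}). For a smooth bounded function $f(\Gm)$ with bounded first derivatives, they state that
\begin{align}\label{eq:tools}
\E[g_{ij}^*f]=w_{ij}\E[\partial_{ij}f]\qquad\text{and, for real $f$,}\qquad
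\var f\le2\sum_{k,l}w_{kl}\E|\partial_{kl}f|^2.
\end{align}
Fix $\tau>0$. Let $\Qm=(\Id_N+\Gm\Gm\htp)^{-1}$ and $\Qt=(\Id_K+\Gm\htp\Gm)^{-1}$, with entries $q_{ik}$ and $\tilde q_{jl}$. The singular value decomposition of $\Gm$ shows that
\begin{align}\label{eq:resolvent}
\Qm\Gm\Gm\htp=\Id_N-\Qm,\qquad\Gm\htp\Qm\Gm=\Id_K-\Qt,\qquad\|\Qm\|,\|\Qt\|\le1,\qquad\|\Qm\Gm\|=\|\Gm\Qt\|\le\tfrac12.
\end{align}
Define $\hat x_i=\E q_{ii}$, $\hat y_j=\E\tilde q_{jj}$ and $p_{ij}=\E[q_{ii}\tilde q_{jj}]$. All these numbers lie in $(0,1]$.

\emph{Step 1: An exact identity.}
From $\partial_{ij}\Qm=-\Qm\ev_i\ev_j\tp\Gm\htp\Qm$ we get $\partial_{ij}[\Qm\Gm]_{ij}=q_{ii}(1-[\Gm\htp\Qm\Gm]_{jj})=q_{ii}\tilde q_{jj}$. Integration by parts gives
\begin{align}\label{eq:key}
\E\big[g_{ij}^*[\Qm\Gm]_{ij}\big]=w_{ij}p_{ij}.
\end{align}
Summing over $j$ or over $i$ and using \eqref{eq:resolvent}, we obtain
\begin{align}\label{eq:exact}
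\hat x_i+\sum_jw_{ij}p_{ij}=1,\qquad\hat y_j+\sum_iw_{ij}p_{ij}=1.
\end{align}
Now write $g_{ij}=\sqrt{w_{ij}(\tau)}\,\xi_{ij}$ with standard complex Gaussian $\xi_{ij}$ that do not depend on $\tau$. The derivative of $\log\det(\Id_N+\Gm\Gm\htp)$ in $\tau$ is $\operatorname{Re}\sum(w_{ij}'/w_{ij})\,g_{ij}^*[\Qm\Gm]_{ij}$, where the sum is over $v_{ij}>0$. Locally in $\tau>0$, it is dominated by a multiple of $\sum|\xi_{ij}|$. Hence $R$ is continuously differentiable and, by \eqref{eq:key},
\begin{align}\label{eq:dR}
R'(\tau)=\frac1N\sum_{i,j}w_{ij}'p_{ij}.
\end{align}
In view of \eqref{eq:dRbar}, it remains to compare $p_{ij}$ with $x_iy_j$.

\emph{Step 2: $p_{ij}$ is close to $\hat x_i\hat y_j$.}
Let $\cv\in\mathbb{R}^K$ and $\Cm=\operatorname{diag}(\cv)$. Then $\partial_{kl}\sum_jc_j\tilde q_{jj}=-[\Qt\Cm\Qt\Gm\htp]_{lk}$, and this matrix has Frobenius norm at most $\|\cv\|/2$ by \eqref{eq:resolvent}. The Poincar\'e inequality gives
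\begin{align}\label{eq:variance}
\var\Big(\sum_jc_j\tilde q_{jj}\Big)\le\frac m2\|\cv\|^2.
\end{align}
Thus $\var\tilde q_{jj}\le m/2$ and, on exchanging $\Gm$ and $\Gm\htp$, also $\var q_{ii}\le m/2$. The covariances $\kappa_{ij}=p_{ij}-\hat x_i\hat y_j$ are therefore at most $\gamma=m/2$ in absolute value. We use this only through
\begin{align}\label{eq:cov}
\Big|\sum_jw_{ij}\kappa_{ij}\Big|\le\gamma r,\qquad
\Big|\sum_iw_{ij}\kappa_{ij}\Big|\le\gamma r,\qquad
\Big|\sum_jw_{ij}'\kappa_{ij}\Big|\le\gamma\sum_jw_{ij}'.
\end{align}

\emph{Step 3: $\hat x_i\hat y_j$ is close to $x_iy_j$.}
Let $\lambda\in(0,1]$ be the smallest of all the ratios $\hat x_i/x_i$, $\hat y_j/y_j$ and their reciprocals. By symmetry, we may suppose that it is attained at a row index $i$. Subtracting \eqref{eq:fixed} from \eqref{eq:exact} and using \eqref{eq:cov} gives
\begin{align}\label{eq:signs}
\Big|(\hat x_i-x_i)+\sum_jw_{ij}(\hat x_i\hat y_j-x_iy_j)\Big|\le\gamma r.
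\end{align}
If $\hat x_i=\lambda x_i$, every difference in \eqref{eq:signs} is nonpositive, because $\hat y_j\le y_j/\lambda$. If $\hat x_i=x_i/\lambda$, every difference is nonnegative, because $\hat y_j\ge\lambda y_j$. In either case there is no cancellation, so
\begin{align*}
\gamma r\ge|\hat x_i-x_i|\ge(1-\lambda)x_i\ge\frac{1-\lambda}{1+r}.
\end{align*}
For an arbitrary pair $(i,j)$, the numbers $\hat x_i\hat y_j$ and $x_iy_j$ lie in $(0,1]$, and the smaller is at least $\lambda^2$ times the larger. Hence
\begin{align}\label{eq:products}
|\hat x_i\hat y_j-x_iy_j|\le1-\lambda^2\le2\gamma r(1+r).
\end{align}

Combining \eqref{eq:dRbar}, \eqref{eq:dR}, \eqref{eq:cov} and \eqref{eq:products}, and then using $x_iy_j\ge(1+r)^{-2}$, we find
\begin{align}\label{eq:final}
|R'-\Rb'|\le\frac{\gamma+2\gamma r(1+r)}N\sum_{i,j}w_{ij}'\le2\gamma(1+r)^4\,\Rb'.
\end{align}
This is the first bound in \eqref{eq:relative}. Since $0\le NR\le\E\operatorname{tr}\Gm\Gm\htp=\sum_{i,j}w_{ij}$, both rates tend to zero as $\tau\to0$. Integration gives the second bound.

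\section{Proof of Theorem~\ref{th:concavity}}\label{app:concavity}
Let $\rho(\tau)$ be the common row and column sum of $(w_{ij})$. Then \eqref{eq:fixed} is solved by $x_i=y_j=x$, where $x>0$ satisfies $x+\rho x^2=1$, and \eqref{eq:dRbar} becomes $\Rb'=x^2\rho'$. As $\rho$ increases with $\tau$, the factor $x^2$ decreases. It thus suffices to show that $\rho$ is concave. Fix a row and omit its index. By \eqref{eq:w}, $\rho=(1+\sum_jb_j)/s-1$. Moreover,
\begin{align}
\Big(\frac1s\Big)''=\frac2{s^3}\bigg[\Big(\sum_ju_j^2\Big)^2-s\sum_ju_j^3\bigg]\le0,
\end{align}
since $(\sum_ju_j^2)^2\le\sum_ju_j\sum_ju_j^3$ by the Cauchy--Schwarz inequality and $\sum_ju_j\le s$.

\section{Proof of Theorem~\ref{th:convergence}}\label{app:convergence}
By Theorems~\ref{th:potential} and~\ref{th:error}, $|R_\text{net}-\Rb_\text{net}|\le\eta r$ on $[0,T]$. The maxima of the two functions then differ by at most $\eta r$, which is (i).

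For (ii), let $\varphi(\tau)=\tau+\Rb(\tau)/\Rb'(\tau)$, so that $\Rb_\text{net}'=(T-\varphi)\Rb'/T$. By Theorems~\ref{th:potential} and~\ref{th:concavity}, $\Rb/\Rb'$ is nondecreasing, so $\varphi'\ge1$. Since $\varphi(0)=0$ and $\varphi(T)>T$, the equation $\varphi=T$, which is \eqref{eq:stationary}, has exactly one solution. The function $\Rb_\text{net}$ increases before this point and decreases after it, so the solution is $\tb^*$.

Let $\eta<1$. By \eqref{eq:relative}, $R$ and $R'$ are positive on $(0,T]$. Thus $R_\text{net}$ vanishes at $0$ and $T$ and is positive in between. Hence $\tau^*$ is a stationary point, i.e., $R(\tau^*)/R'(\tau^*)=T-\tau^*$. Again by \eqref{eq:relative}, the quotient of $\Rb/\Rb'$ by $R/R'$ lies between $\frac{1-\eta}{1+\eta}$ and $\frac{1+\eta}{1-\eta}$. Therefore
\begin{align}
|\tau^*-\tb^*|\le|\varphi(\tau^*)-T|=\bigg|\frac{\Rb(\tau^*)}{\Rb'(\tau^*)}-\frac{R(\tau^*)}{R'(\tau^*)}\bigg|\le\frac{2\eta}{1-\eta}\,(T-\tau^*),
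\end{align}
which proves \eqref{eq:distance}.

\section{Proof of Theorem~\ref{th:long}}\label{app:long}
By \eqref{eq:final}, it is enough to prove \eqref{eq:cov} with $\gamma=m^{3/2}$. Fix a row $i$, which we may assume to be nonzero, and let $\rho_i=\sum_jw_{ij}$. We have
\begin{align*}
\sum_{k,l}|\partial_{kl}q_{ii}|^2=\|\Qm\ev_i\|^2\,\|\Gm\htp\Qm\ev_i\|^2\le[\Qm-\Qm^2]_{ii}\le1-q_{ii}.
\end{align*}
The mean of the right-hand side is at most $\rho_i$ by \eqref{eq:exact}, so $\var q_{ii}\le2m\rho_i$. Let $\cv$ be a nonnegative vector with
\begin{align}\label{eq:spread}
\rho_i\max_jc_j\le m\sum_jc_j.
\end{align}
Then \eqref{eq:variance} and the Cauchy--Schwarz inequality give
\begin{align*}
\Big|\sum_jc_j\kappa_{ij}\Big|^2\le m^2\rho_i\|\cv\|^2\le m^3\Big(\sum_jc_j\Big)^2.
\end{align*}
Condition \eqref{eq:spread} holds for $c_j=w_{ij}$, because $w_{ij}\le m$. This proves the first bound in \eqref{eq:cov}, and the second follows by exchanging $\Gm$ and $\Gm\htp$.

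For the third, we check \eqref{eq:spread} for $c_j=w_{ij}'$. Choose $k$ with $b_{ik}=\max_jb_{ij}$. Within the row, $u_{ij}$ and $w_{ij}$ increase with $b_{ij}$, so $w_{ik}'=\max_jw_{ij}'$ by \eqref{eq:w}. On the other hand, the ratio
\begin{align*}
\frac{w_{ij}'}{w_{ij}}=\frac1{\tau(1+\tau b_{ij})}-\frac{s_i'}{s_i}\qquad(b_{ij}>0)
\end{align*}
is smallest at $j=k$. Hence $w_{ij}w_{ik}'\le w_{ik}w_{ij}'\le mw_{ij}'$ for every $j$. Summing over $j$ gives \eqref{eq:spread}.

\end{document}
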